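# A short proof of global well-posedness for the NNLIF model with synaptic delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cáceres, Roux, Salort and Schneider proved that the nonlinear noisy leaky integrate-and-fire (NNLIF) equation with a positive delay has a unique global classical solution, whatever the connectivity. We give a short, self-contained proof. One contraction produces the firing rate on an arbitrarily long time interval. One minimum principle then gives positivity, the boundary conditions and uniqueness. No Stefan problem, continuation criterion or a priori bound on the firing rate is needed. The proof also allows the diffusion coefficient to depend on the delayed firing rate.

## 1. The theorem

Let $D>0$ and $V_R<V_F$. The density $\rho(v,t)$, $v\le V_F$, and the firing rate $N(t)$ satisfy

$$
L\rho:=\rho_t+\big((\mu(t)-v)\rho\big)_v-a(t)\rho_{vv}=N(t)\,\delta_{V_R},
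\qquad \rho(V_F,t)=0,\qquad N(t)=-a(t)\rho_v(V_F^-,t), \tag{1}
$$

with the delayed feedback

$$
\mu(t)=B(N(t-D)),\qquad a(t)=A(N(t-D)),\qquad N=N^0\ \text{ on }[-D,0]. \tag{2}
$$

Here $A:[0,\infty)\to(0,\infty)$ and $B:[0,\infty)\to\mathbb R$ are continuous. The model of [CRSS] is the case where $A$ is constant and $B(N)=b_0+bN$, with $b_0,b\in\mathbb R$.

We write $w_v(y^\pm,t)$ for the one-sided limits of $w_v$ at $y$. For continuous $w$ these are also the one-sided derivatives. The jump is $[w_v](y,t)=w_v(y^+,t)-w_v(y^-,t)$. Saying that $Lw=0$ in a region includes the continuity of $w_t,w_v,w_{vv}$ there.

The hypothesis on the initial density is that of [CRSS].

**(H)** The function $\rho^0\ge0$ is continuous and integrable on $(-\infty,V_F]$, with $\rho^0(V_F)=0$. It is $C^1$ on $(-\infty,V_R)\cup(V_R,V_F]$. Its derivative has finite one-sided limits at $V_R$ and tends to $0$ at $-\infty$.

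A *classical solution* of (1) on $[0,T]$ is a pair $(\rho,N)$ with the following properties.

1. $N\ge0$ is continuous on $[0,T]$, and $\rho$ is continuous on $(-\infty,V_F]\times[0,T]$, with $\rho(\cdot,0)=\rho^0$ and $\rho(V_F,t)=0$.
2. $L\rho=0$ for $t>0$ and $v\ne V_R,V_F$.
3. $a(t)\rho_v(V_F^-,t)=a(t)[\rho_v](V_R,t)=-N(t)$ for $t>0$.
4. For each $t$, $\rho(\cdot,t)$ is integrable, and $\rho,\rho_v\to0$ as $v\to-\infty$.

This is [CRSS, Definition 2.1] in the original variables, with the condition $N\ge0$ from [CRSS, (1.2)]. In that paper $\rho(\cdot,t)$ is a probability density. For uniqueness we only assume that $\rho$ is bounded below.

**Theorem.** *Assume (H). Let $N^0\in C[-D,0]$ be nonnegative, with $N^0(0)=-a(0)\rho^0_v(V_F^-)$. Then (1)–(2) has a classical solution defined for all $t\ge0$. It satisfies $\rho\ge0$ and $\int\rho(v,t)\,dv=\int\rho^0$. On each interval $[0,T]$ it is the only classical solution with $\rho$ bounded below.*

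This contains the main result of [CRSS], namely Theorem 4.9 together with the existence and uniqueness statement of Corollary 3.5. The compatibility condition on $N^0(0)$ is also imposed there, and the Proposition below shows that it is necessary. The separate long-time results of [CRSS] are not considered here.

## 2. Previous work and what is new

**Known proofs.** The simplest earlier proof I know is that of [CRSS]. It builds on the theory without delay of Carrillo, González, Gualdani and Schonbek [CGGS]. The survey [CR] and the recent papers [HPRS, Bh] refer to [CRSS] for the delayed problem. That proof has five stages:

1. Three changes of variables lead to a Stefan-like problem.
2. A short-time fixed point gives the flux, and the solution is recovered as in [CGGS].
3. A gradient estimate gives a continuation criterion, again as in [CGGS].
4. A comparison principle is proved for the problem with reset.
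5. A specially constructed super-solution bounds $N$ and excludes blow-up.

Delarue, Inglis, Rubenthaler and Tanré [DIRT2] had earlier solved a delayed McKean–Vlasov version globally, using the regularity estimates of [DIRT1]. Their standing assumptions restrict the coupling strength and require initial laws supported away from the threshold.

**What is new.** We work on the whole line with the modified equation

$$
Lu=n_+\,\delta_{V_R}-n\,\delta_{V_F},\qquad n_+=\max(n,0),
$$

and choose $n$ so that $u_v(V_F^+,t)=0$. This condition is a globally Lipschitz Volterra equation, so it can be solved on any interval $[0,T]$ in one step. Since the source at $V_R$ is nonnegative by construction, an ordinary minimum principle gives $u\ge0$, and also $u=0$ beyond $V_F$. These two facts force $n\ge0$, so the truncation is inactive.

Stages 1, 3, 4 and 5 above are no longer needed, and stage 2 is global from the start. The argument also covers nonconstant $A$, such as $A(N)=a_0+a_1N$ from the general model in [CR]. The only outside tools are calculus and the contraction mapping theorem.

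**Credit for the ingredients.** Linearity on delay intervals is used in [CRSS] and [DIRT2]. The representation by potentials and the untruncated flux equation appear, in Stefan variables, in [CGGS]. Bhattacharya [Bh] uses their Ornstein–Uhlenbeck form, with a mean value bound like (7) below, to estimate inhibitory solutions whose existence is taken from [CGGS]. Jump relations and first-contact minimum principles are classical [F], and we prove the versions we need. The weighted norm is Bielecki's [Bi]. Truncating a source to get positivity, and checking a boundary condition through the exterior problem, are standard devices.

## 3. Reduction to a linear problem

**Proposition.** *Assume (H). Let $0<T<\infty$, and let $\mu,a\in C[0,T]$ be given, with $a>0$. Then (1) has exactly one classical solution on $[0,T]$ with $\rho$ bounded below. It is nonnegative, conserves mass, and has $N(0)=-a(0)\rho^0_v(V_F^-)$.*

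**Proof of the Theorem.** Suppose that the solution has been constructed up to time $kD$. For $k=0$ this just means the data. Then (2) determines continuous $\mu$ and $a$ on $[0,(k+1)D]$, and the Proposition gives a solution of (1) on this whole interval.

Its firing rate agrees with the previous one on $[0,kD]$, by compatibility if $k=0$ and by uniqueness if $k\ge1$. Hence it satisfies (2) and extends the solution to time $(k+1)D$.

By the same induction, any other solution with $\rho$ bounded below has the same coefficients at each step. It therefore coincides with this one wherever it is defined. ∎

It remains to prove the Proposition. Translating $v$ only shifts $\mu$ by a constant, so we take

$$V_F=0,\qquad V_R=r<0.$$

We extend $\rho^0$ by zero to $\mathbb R$. By (H) it is Lipschitz and integrable, hence bounded and vanishing at infinity. Constants $C$ may depend on $T,r,\mu,a$.

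## 4. A minimum principle

**Lemma 1.** *Let $I$ be $\mathbb R$, $[0,\infty)$ or $(-\infty,r]$, and let $0\le s<T$. Let $w$ be continuous and bounded below on $I\times[s,T]$, with $w(\cdot,s)\ge0$, and suppose that $Lw=0$ for $t>s$, $v\ne r,0$. Suppose that at each point $(y,t)$ with $y\in I\cap\{r,0\}$ and $t>s$, one of the following holds:*

$$
w(y,t)\ge0,\qquad\text{or}\qquad [w_v](y,t)\le0,\qquad\text{or}\qquad w_v(y^+,t)=0 .
$$

*Then $w\ge0$.*

**Proof.** Let $\phi(v)=v^2-|v|-|v-r|+c$, with $c$ so large that $\phi\ge1+v^2/2$. At both $y=r$ and $y=0$ we have $[\phi'](y)<0$ and $\phi'(y^+)<0$. Away from these points, for $\lambda$ large,

$$
L(e^{\lambda t}\phi)=e^{\lambda t}\big((\lambda-1)\phi+(\mu-v)\phi'-2a\big)>0 .
$$

For $\varepsilon>0$, the function $z=w+\varepsilon e^{\lambda t}\phi$ is positive at $t=s$. It is also positive for large $|v|$, uniformly in $t$. If it is not positive everywhere, there is a first time $t>s$ at which it vanishes, at some point $v$, and this point minimizes $z(\cdot,t)$.

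If $v\ne r,0$, then $z=z_v=0$, $z_{vv}\ge0$ and $z_t\le0$ there. So $Lz\le0$, a contradiction. If $v\in\{r,0\}$, the three alternatives give respectively $z>0$, $[z_v]<0$ and $z_v(v^+,t)<0$. Each is impossible at a minimum with value zero.

Thus $z>0$. Let $\varepsilon\to0$. ∎

## 5. Gaussian potentials

Let $g_q(z)=(2\pi q)^{-1/2}e^{-z^2/(2q)}$. By scaling,

$$
|g_q^{(j)}(z)|\le C\,(\sqrt q+|z|)^{-j-1},\qquad j=0,1,2. \tag{3}
$$

For $0\le s<t\le T$, define the Ornstein–Uhlenbeck kernel $\Gamma(v,t;y,s)=g_q(v-m)$, where

$$
q=2\int_s^t e^{2(\tau-t)}a(\tau)\,d\tau,\qquad m=e^{s-t}y+m_0,\qquad m_0=\int_s^t e^{\tau-t}\mu(\tau)\,d\tau .
$$

We have $q_t=2a-2q$, $m_t=\mu-m$ and $\partial_qg_q=\frac12g_q''$. Hence, with $z=v-m$,

$$L\Gamma=-(qg_q'+zg_q)'=0.$$

Also $C^{-1}(t-s)\le q\le C(t-s)$, and $|m-y|\le C(t-s)$ for $y\in\{r,0\}$.

**The initial datum.** For bounded measurable $f$, put

$$
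P_sf(v,t)=\int_{\mathbb R}\Gamma(v,t;y,s)f(y)\,dy
=e^{t-s}\int_{\mathbb R} g_1(\xi)\,f\big(e^{t-s}(v-m_0-\sqrt q\,\xi)\big)\,d\xi . \tag{4}
$$

The first expression shows that $LP_sf=0$ for $t>s$, and that $\int P_sf\,dv=\int f$ if $f$ is integrable. The second shows that $P_sf$ is bounded. It also shows that, for continuous $f$, $P_sf$ extends continuously to $t=s$ with value $f$.

Let $h=P_0\rho^0$. By (4), $h_v=e^tP_0(\rho^0_v)$. By dominated convergence, $h$ and $h_v$ tend to $0$ as $v\to-\infty$.

Now take $v=s=0$ and $\xi\ne0$ in (4), and let $t\downarrow0$. Since $m_0=o(\sqrt q)$, the argument of $f$ tends to $0$ and eventually has the sign of $-\xi$. Dominated convergence therefore shows that $h_v(0,\cdot)$ extends continuously to $[0,T]$, with

$$
\lim_{t\downarrow0}h_v(0,t)=\tfrac12\rho^0_v(0^-). \tag{5}
$$

**Point sources.** For $y\in\{r,0\}$ and $n\in C[0,T]$, put

$$
S_yn(v,t)=\int_0^t\Gamma(v,t;y,s)\,n(s)\,ds .
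$$

**Lemma 2.**

(i) *$S_yn$ is bounded and continuous on $\mathbb R\times[0,T]$, vanishes at $t=0$, and satisfies $LS_yn=0$ for $v\ne y$. It and its $v$-derivative tend to $0$ as $|v|\to\infty$. It is integrable in $v$, with integral $\int_0^tn$.*

(ii) *$|\Gamma_v(0,t;y,s)|\le C(t-s)^{-1/2}$.*

(iii) *For $t>0$,*

$$
(S_yn)_v(y^\pm,t)=\mp\frac{n(t)}{2a(t)}+\int_0^t\Gamma_v(y,t;y,s)\,n(s)\,ds . \tag{6}
$$

**Proof.** (i) By (3), $\Gamma\le C(t-s)^{-1/2}$. After the substitution $s=t\theta$, the integrand is bounded by $C\|n\|_\infty\sqrt t\,(1-\theta)^{-1/2}$. This gives boundedness, continuity and the initial value.

As $t-s\to0$, the functions $\Gamma,\Gamma_v,\Gamma_{vv},\Gamma_t$ tend to $0$ locally uniformly in $v\ne y$. So for $v\neq y$ we may differentiate under the integral, with no boundary term, and $LS_yn=0$. The decay follows from (3), and the last assertion from Fubini's theorem.

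(ii) By the mean value theorem and (3), for all $z\in\mathbb R$,

$$
|\Gamma_v(y+z,t;y,s)-g_q'(z)|\le|m-y|\,\sup|g_q''|\le C(t-s)^{-1/2}. \tag{7}
$$

Take $z=-y$, and note that $g_q'(0)=0$ and $|g_q'(-r)|\le Cr^{-2}$.

(iii) By (7), dominated convergence and $g_q'(0)=0$,

$$
(S_yn)_v(y+z,t)-\int_0^tg_q'(z)\,n(s)\,ds\ \longrightarrow\ \int_0^t\Gamma_v(y,t;y,s)\,n(s)\,ds\qquad(z\to0).
$$

In the integral on the left, change the variable from $s$ to $\xi=|z|/\sqrt{q(t,s)}$. We have $g_q'(z)=-zq^{-3/2}g_1(\xi)$ and $d\xi=|z|q^{-3/2}e^{2(s-t)}a(s)\,ds$. Thus

$$
\int_0^tg_q'(z)\,n(s)\,ds=-\operatorname{sgn}(z)\int_{|z|/\sqrt{q(t,0)}}^\infty g_1(\xi)\,e^{2(t-s)}\frac{n(s)}{a(s)}\,d\xi .
$$

For fixed $\xi>0$, we have $s\to t$ as $z\to0$. By dominated convergence, the right side tends to $\mp n(t)/(2a(t))$ as $z\to0^\pm$. ∎

## 6. Proof of the Proposition

For $n\in C[0,T]$, define on $\mathbb R\times[0,T]$

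$$
u^n=h+S_r(n_+)-S_0n . \tag{8}
$$

This function is bounded and continuous, equals $\rho^0$ at $t=0$, and satisfies $Lu^n=0$ for $t>0$, $v\ne r,0$. By (6), for $t>0$,

$$
a\,[u^n_v](r,t)=-n_+,\qquad a\,[u^n_v](0,t)=n,\qquad 2a\,u^n_v(0^+,t)=n-\Phi n, \tag{9}
$$

where

$$
\Phi n(t)=2a(t)\Big(-h_v(0,t)+\int_0^t\big(\Gamma_v(0,t;0,s)\,n(s)-\Gamma_v(0,t;r,s)\,n_+(s)\big)\,ds\Big).
$$

**Step 1: the firing rate.** The map $\Phi$ sends $C[0,T]$ into itself, by (5), Lemma 2(ii) and the substitution $s=t\theta$. Use the norm $\|n\|_\lambda=\max_t e^{-\lambda t}|n(t)|$. Since $|n_+-\tilde n_+|\le|n-\tilde n|$, Lemma 2(ii) gives

$$
\|\Phi n-\Phi\tilde n\|_\lambda\le C\int_0^\infty\frac{e^{-\lambda\tau}}{\sqrt\tau}\,d\tau\ \|n-\tilde n\|_\lambda
=C\sqrt{\pi/\lambda}\ \|n-\tilde n\|_\lambda .
$$

For large $\lambda$ this is a contraction. So $\Phi$ has exactly one fixed point $N\in C[0,T]$. By (5), $N(0)=-a(0)\rho^0_v(0^-)$.

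**Step 2: existence.** Let $u=u^N$. By (9), $[u_v](r,t)\le0$ and $u_v(0^+,t)=0$. Lemma 1 on $\mathbb R$ gives $u\ge0$. Lemma 1 applied to $-u$ on $[0,\infty)$ then gives $u=0$ for $v\ge0$.

Since $u\ge0=u(0,t)$, the middle identity in (9) yields

$$
N(t)=-a(t)\,u_v(0^-,t)\ge0 .
$$

Hence $N_+=N$, and the first identity in (9) is the required jump at the reset. Integrability and decay were shown in Section 5. So the restriction of $u$ to $v\le0$, with firing rate $N$, is a nonnegative classical solution.

The last two terms of (8) have the same integral over $\mathbb R$, and $u=0$ for $v\ge0$. Therefore mass is conserved.

**Step 3: uniqueness.** Let $(\rho,n)$ be any classical solution with $\rho$ bounded below. Extend $\rho$ by zero and put $w=\rho-u^n$. Then $w$ is continuous and bounded below, $w(\cdot,0)=0$, and $Lw=0$ for $t>0$, $v\ne r,0$. By (9) and $n\ge0$, the derivative $w_v$ has no jump at $r$ or at $0$. Lemma 1 gives $w\ge0$.

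Step 4 shows that $w$ is also bounded above. So Lemma 1 applies to $-w$, and $\rho=u^n$. In particular $u^n_v(0^+,t)=0$, which by (9) and continuity means $n=\Phi n$. Hence $n=N$ and $\rho=u$.

**Step 4: $w$ is bounded above.** This is immediate if $\rho(v,t)\to0$ as $v\to-\infty$ uniformly in $t$. The definition does not require that uniformity, so we argue as follows.

For each $s<T$, the function $f=w(\cdot,s)$ is continuous, bounded and integrable. Lemma 1 gives $w\ge P_sf$ on $\mathbb R\times[s,T]$. Integrating at time $T$, we get

$$
\int w(v,s)\,dv\le\int w(v,T)\,dv<\infty .
$$

Since $w\ge0$, it follows that for each $0<\varepsilon\le1$ the average

$$
w^\varepsilon(v,t)=\frac1\varepsilon\int_0^\varepsilon w(v-ce^{-t},t)\,dc
$$

is bounded on $\mathbb R\times[0,T]$. By the chain rule, the shifts $v\mapsto v-ce^{-t}$ commute with $L$. So $Lw^\varepsilon=0$ for $v<r$, $t>0$.

Let $M$ be the supremum of $w$ on $[r-1,\infty)\times[0,T]$. It is finite because $w$ is continuous and equals $-u^n$ for $v\ge0$. The function $Me^t-w^\varepsilon$ is nonnegative at $v=r$ and at $t=0$, and $L(e^t)=0$. Lemma 1 on $(-\infty,r]$ therefore gives $w^\varepsilon\le Me^t$ there. Letting $\varepsilon\to0$, we conclude that $w\le Me^T$ everywhere. ∎

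**Remark.** The condition $N\ge0$ in the definition is not needed for uniqueness. Steps 1, 3 and 4 also hold with $n_+$ replaced by $n$ in (8) and in $\Phi$, and they then use no sign condition on $n$.
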